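# A short proof of the generalized Hadamard differentiability of the copula map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neumeyer and Omelka showed that the first-order expansion of the copula map is unaffected by a class of marginal perturbations that need neither converge nor be equicontinuous. We give a short, self-contained proof that does not differentiate the quantile map. We expand the copula at the perturbed quantile, where the marginal perturbation cancels exactly. This gives one inequality, valid for every copula, from which their main theorem follows in a few lines. The same inequality gives their second theorem, on perturbations of slower order. That theorem needs a small correction for one critical family of parameters, which we determine exactly.

## 1. The theorems

For a function $f$ on $[0,1]^d$, let $f_j(y)=f(1,\dots,1,y,1,\dots,1)$ be its $j$-th margin. For a distribution function $H$ on $[0,1]^d$ with $H_j(0)=0$ and $H_j(1)=1$, the copula map is
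$$
\Phi(H)(u)=H\big(H_1^{-1}(u_1),\dots,H_d^{-1}(u_d)\big),\qquad H_j^{-1}(z)=\inf\{y\in[0,1]:H_j(y)\ge z\}.
$$

Fix a copula $C$. Put $\dot C_j(x)=\partial C(x)/\partial x_j$ if $0<x_j<1$ and the derivative exists, and put $\dot C_j(x)=0$ otherwise. A copula is nondecreasing and 1-Lipschitz in each variable, so $0\le \dot C_j\le1$. Define the linear operator
$$
Lf(x)=f(x)-\sum_{j=1}^d\dot C_j(x)f_j(x_j).
$$

Let $t=t_n$ and $s=s_n$ be positive and tend to $0$. Let $J=J_n=o(t)$ and $M<\infty$. For each $n$ we consider all distribution functions as above whose margins have jumps of size at most $J$ and which have the form
$$
H=C+th+sg,\qquad g(x)=\sum_{j=1}^d\dot C_j(x)g_j(x_j),\qquad |g_j|\le M,\qquad h\in\mathcal A_n. \tag{1}
$$
The classes $\mathcal A_n$ are uniformly bounded and satisfy
$$
\lim_{\rho\downarrow0}\limsup_{n\to\infty}\sup_{h\in\mathcal A_n}\sup_{\|x-x'\|<\rho}|h(x)-h(x')|=0,
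\qquad
\sup_{h\in\mathcal A_n}\big(|h_j(0)|+|h_j(1)|\big)\to0. \tag{2}
$$
The values $g_j(0)$ and $g_j(1)$ do not enter (1), so we set them equal to $0$.

This is the setting of Neumeyer and Omelka [NO, Section 2], with a slightly weaker boundary condition on $h$. They leave $\dot C_j$ unspecified on $\{x_j=0\}\cup\{x_j=1\}$ and treat $g_j$ as vanishing there. Any other bounded choice of those values then leaves $H$ unchanged and changes $Lh$ by $o(1)$.

The error of the first-order expansion is
$$
E(u)=\Phi(H)(u)-C(u)-t\,Lh(u).
$$
The following is the main theorem of [NO].

**Theorem 1** ([NO, Theorem 1]). *Suppose that each partial derivative $\partial C/\partial x_j$ exists and is continuous on $\{x\in[0,1]^d:0<x_j<1\}$. Let $s=t$ and $|g_j|\le r$, where $r$ is a fixed function with $r(0+)=r(1-)=0$. Then $E(u)=o(t)$, uniformly in $H$ and in $u\in[0,1]^d$.*

Their second theorem allows $s$ to be much larger than $t$. We use the weight $w(y)=\min(y,1-y)$, which is within a factor $2$ of their weight $y(1-y)$.

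**Theorem 2** (cf. [NO, Theorem 2]). *Let $0\le\beta\le\frac12$. Suppose that the second-order partial derivatives of $C$ exist on $(0,1)^d$ and satisfy*
$$
|\partial_k\dot C_j(x)|\le K\,w(x_j)^{-\beta}w(x_k)^{-\beta}. \tag{3}
$$
*Let $\alpha,\gamma\ge0$ satisfy $4\gamma(1-\beta)\ge\beta-\alpha$. Let $\epsilon>0$, and put*
$$
\vartheta=\min\Big\{\frac{1+4\gamma}{2(1-\alpha)},1\Big\}\quad(\vartheta=1\text{ if }\alpha\ge1),\qquad \delta=\epsilon t^\vartheta .
$$
*Suppose that $s=o(t^{1/2+2\gamma})$ and that $|g_j|\le Mw^\alpha$ on $[\delta,1-\delta]$.*

*(a) For every $\lambda>1$, we have $E(u)=o(t)$ uniformly in $H$ and in $u\in[\lambda\delta,1-\lambda\delta]^d$.*

*(b) The same holds for $\lambda=1$, unless*
$$
\alpha>0,\qquad \beta<\tfrac12,\qquad 4\gamma(1-\beta)=\beta-\alpha. \tag{4}
$$
*For every triple $(\alpha,\beta,\gamma)$ satisfying (4), the statement with $\lambda=1$ has a counterexample.*

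## 2. Earlier proofs and what is new

Hadamard differentiability of $\Phi$ goes back to van der Vaart and Wellner [VW, Section 3.9.4.4] and to Fermanian, Radulović and Wegkamp [FRW]. Segers [S1] introduced the smoothness condition of Theorem 1 and proved weak convergence of the empirical copula process under it. Bücher and Volgushev [BV, Theorem 2.4] proved Hadamard differentiability under that condition, which corresponds to $g=0$ and a convergent sequence $h$. Segers [S2] extended this to separately estimated margins. For general $g$, the only earlier proof I know is that of [NO, Appendix A].

The proofs in [S1, S2, BV, NO] share one plan. They obtain a first-order expansion of the quantiles $v_j=H_j^{-1}(u_j)$, expand $C(v)$ around $u$, and substitute the first expansion into the second. For the quantile step, [S1] cites Kiefer's theorem, while [BV] and [S2] prove differentiability of the inverse map. In [NO] this step is a three-part lemma giving an implicit quantile expansion that contains $g$. Each of their two theorems then has its own expansion of the composition, in which the terms containing $g$ are matched and cancelled.

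What is new here is the following.

1. **The quantile lemma is removed.** We expand around $v$ instead of $u$. The perturbation $g$ then drops out through the exact identity $Lg=0$, before anything is estimated. For Theorem 1, the only fact about quantiles that we use is $|H_j(v_j)-u_j|\le J$.
2. **One inequality gives both theorems.** It needs no smoothness of $C$ and no relation between $s$ and $t$. Section 3 contains this inequality and the entire proof of Theorem 1.
3. **The domain in the second theorem is settled.** It is printed in [NO] with $\lambda=1$. However, the proof of their Lemma 1(iii) uses the weighted bound on $g_j$ down to $\delta/2$, which corresponds to $\lambda=2$. Part (b) proves the printed statement for all parameters for which it is true. The correction does not affect their application, where the weighted bound is assumed for every $\epsilon$.

Two ingredients are borrowed. The distinction between interior and boundary coordinates comes from [S1, Proposition 3.1]. That $L$ annihilates perturbations of the form $g$ is observed as motivation in [NO, Section 1.1], but is not used in their proofs. No result from these papers is used below.

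## 3. Proof of Theorem 1

If a uniform bound $E=o(t)$ fails, then $|E(u_n)|/t_n$ stays away from $0$ along some subsequence of pairs $(H_n,u_n)$. By compactness we may assume that $u_n$ converges. It therefore suffices, here and in the later sections, to prove $E(u)=o(t)$ along an arbitrary sequence of pairs $(H,u)$ with $u\to u^*$. We suppress the index $n$.

Let $v_j=H_j^{-1}(u_j)$, and let $B$ be the closed box with opposite corners $u$ and $v$. Put
$$
\omega_j=\sup_B\dot C_j-\inf_B\dot C_j,\qquad
b_j(y)=t|h_j(y)|+s|g_j(y)|+J,\qquad b_j=b_j(v_j).
$$

**Lemma.** *For every copula $C$, we have $|u_j-v_j|\le b_j\to0$ and*
$$
|E(u)|\le 2\sum_{j=1}^d\omega_jb_j+o(t).
$$

*Proof.* At the point $(1,\dots,1,y,1,\dots,1)$, with $y\in(0,1)$ in position $j$, we have $\dot C_j=1$ and $\dot C_k=0$ for $k\ne j$. So the $j$-th margin of $g$ is $g_j$. Hence $Lg=0$, and
$$
H_j(y)=y+th_j(y)+sg_j(y). \tag{5}
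$$
By the definition of the quantile, $0\le H_j(v_j)-u_j\le J$. Together with (5), this gives $|u_j-v_j|\le b_j\to0$.

Since $Lg=0$, we have $t\,Lh=L(H-C)$. At the point $v$ this reads
$$
t\,Lh(v)=H(v)-C(v)-\sum_j\dot C_j(v)\big(H_j(v_j)-v_j\big).
$$
Here $H(v)=\Phi(H)(u)$ and $H_j(v_j)=u_j+o(t)$. Therefore
$$
E(u)=t\big[Lh(v)-Lh(u)\big]-\Big[C(u)-C(v)-\sum_j\dot C_j(v)(u_j-v_j)\Big]+o(t). \tag{6}
$$

By (2), both $h(v)-h(u)$ and $h_j(v_j)-h_j(u_j)$ tend to $0$. So the first bracket in (6) is at most $\sum_j\omega_j|h_j(v_j)|+o(1)$ in absolute value.

For the second bracket, move from $v$ to $u$ one coordinate at a time. On the $j$-th segment $C$ is Lipschitz, so its increment is the integral of $\dot C_j$. This integrand differs from $\dot C_j(v)$ by at most $\omega_j$. The second bracket is thus at most $\sum_j\omega_j|u_j-v_j|$ in absolute value.

Both $t|h_j(v_j)|$ and $|u_j-v_j|$ are at most $b_j$, which proves the lemma. ∎

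*Proof of Theorem 1.* By the lemma, the box $B$ shrinks to $u^*$. Fix $j$.

- If $0<u_j^*<1$, then $\omega_j\to0$ by continuity of $\dot C_j$ at $u^*$, and $b_j=O(t)$.
- If $u_j^*\in\{0,1\}$, then $h_j(v_j)\to0$ by (2), and $g_j(v_j)\to0$ by the condition on $r$. So $b_j=o(t)$, and $\omega_j\le1$.

In both cases $\omega_jb_j=o(t)$, and the lemma gives $E(u)=o(t)$. ∎

## 4. Proof of Theorem 2(a)

The parameters enter through two inequalities:
$$
\vartheta(1-\alpha)_+\le\tfrac12+2\gamma,\qquad \vartheta(\beta-\alpha)_+\le2\gamma .
$$
The first follows from the definition of $\vartheta$. The second follows from the first, because the hypothesis on $\gamma$ is equivalent to $(\frac12+2\gamma)(\beta-\alpha)\le2\gamma(1-\alpha)$. Thus $s=o(\delta^{(1-\alpha)_+})$ and $s=o(\sqrt t\,\delta^{(\beta-\alpha)_+})$.

We claim that, uniformly in $y\in[\delta,1-\delta]$,
$$
b_j(y)=o\big(w(y)\big)\qquad\text{and}\qquad b_j(y)=o\big(\sqrt t\,w(y)^\beta\big). \tag{7}
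$$
The term $s|g_j(y)|\le Ms\,w(y)^\alpha$ satisfies both bounds, since $\delta\le w(y)\le1$. The rest of $b_j(y)$ is $t\kappa$, where $\kappa=|h_j(y)|+J/t$. As before, we may assume that $y$ converges. Both $\kappa$ and $t/w(y)$ are bounded. If the limit of $y$ is $0$ or $1$, then $\kappa\to0$, and otherwise $t/w(y)\to0$. So $t\kappa$ is both $o(w(y))$ and $o(\sqrt{t\,w(y)})$. Since $\sqrt w\le w^\beta$, this proves (7).

By (5) and (7),
$$
H_j(\delta)=\delta+o(\delta),\qquad H_j(1-\delta)=1-\delta+o(\delta). \tag{8}
$$
As $\lambda>1$, we eventually have $H_j(\delta)<u_j<H_j(1-\delta)$. Hence $v\in[\delta,1-\delta]^d$.

Now (7) applies at $v_k$ and gives $|u_k-v_k|\le b_k=o(w(v_k))$. So eventually $w(x_k)\ge w(v_k)/2$ for all $x\in B$. By (3) and the mean value theorem, applied one coordinate at a time,
$$
\omega_j\le 2K\,w(v_j)^{-\beta}\sum_k b_k\,w(v_k)^{-\beta}.
$$
Consequently, by (7),
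$$
\sum_j\omega_jb_j\le2K\Big(\sum_kb_k\,w(v_k)^{-\beta}\Big)^2=o(t),
$$
and the lemma finishes the proof. ∎

## 5. Proof of Theorem 2(b)

This section concerns only the endpoint $\lambda=1$. Estimates (7) and (8) still hold, but $v$ may now lie outside $[\delta,1-\delta]^d$.

### 5.1. The valid cases

Let $u\in[\delta,1-\delta]^d$. If (4) fails, then one of the following three cases applies.

**Case $\alpha=0$.** The bound $|g_j|\le Mw^\alpha$ holds on all of $(0,1)$. Apply part (a) with $\epsilon/2$ and $\lambda=2$.

**Case $\beta=\frac12$.** The hypothesis on $\gamma$ forces $\vartheta=1$, so $\delta=\epsilon t$. Let $v'$ be the point of $[\delta,1-\delta]^d$ nearest to $v$. If $v_j<\delta$, then $\delta\le u_j\le H_j(\delta)$. If $v_j>1-\delta$, then $H_j(1-\delta)<u_j\le1-\delta$. By (8), we therefore have $H_j(v_j')=u_j+o(t)$ for every $j$. Since $H$ is a distribution function,
$$
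|H(v')-\Phi(H)(u)|\le\sum_j|H_j(v'_j)-H_j(v_j)|=o(t).
$$
These two estimates are all that the proof of the lemma requires of $v$. After enlarging $J$ while keeping $J=o(t)$, the lemma and the last paragraph of Section 4 apply with $v'$ in place of $v$.

**Case $\beta<\frac12$ and $4\gamma(1-\beta)>\beta-\alpha$.** Here $\vartheta(1-\beta)>\frac12$, so $\delta^{1-\beta}=o(\sqrt t)$. We first show that $q_k=b_k\,w(u_k)^{-\beta}$ is $o(\sqrt t)$.

If $w(v_k)\ge\delta$, then (7) gives $w(u_k)\sim w(v_k)$ and $q_k=o(\sqrt t)$. Otherwise, (8) and monotonicity give $|H_k(v_k)-v_k|=O(\delta)$. Then $b_k=O(\delta)$ by (5), because $t=O(\delta)$. So $q_k=O(\delta^{1-\beta})=o(\sqrt t)$.

Since $J=o(\delta)$, eventually $0<H_k(v_k)<1$ for all $k$, and so $B\subset(0,1)^d$. Concavity gives $w(u_k+\tau(v_k-u_k))\ge(1-\tau)w(u_k)$ for $0\le\tau\le1$. For $0\le\mu<1$, the integral of $w^{-\mu}$ over the $k$-th side of $B$ is therefore at most $b_k\,w(u_k)^{-\mu}/(1-\mu)$.

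Now move from any $x\in B$ to $u$ one coordinate at a time, starting with the $j$-th. Integrating (3), with $\mu=2\beta$ on the first segment and $\mu=\beta$ on the others, gives
$$
|\dot C_j(x)-\dot C_j(u)|\le\frac K{1-2\beta}\,w(u_j)^{-\beta}\sum_kq_k .
$$
Hence $\sum_j\omega_jb_j=O\big((\sum_kq_k)^2\big)=o(t)$, and the lemma applies.

### 5.2. The counterexample

Assume (4). Then $0<\alpha\le\beta<\frac12$, so $p=2-2\beta$ lies in $(1,2)$. Moreover $\vartheta=1/p$ and $\vartheta(1-\alpha)=\frac12+2\gamma$. Take $d=2$ and $\epsilon=M=1$, so that $t=\delta^p$. Define
$$
C(x,y)=xy+\tfrac12\varphi(x)\,y(1-y),\qquad \varphi(x)=x-x^p .
$$
Since $|\varphi'|\le1$, this is a copula with density $c\ge\frac12$. Since $|\varphi''(x)|\le2x^{-2\beta}$, it satisfies (3).

Let $\eta=1/\log(1/\delta)$, with $n$ large. Let $a$ be the piecewise linear function through the points
$$
(0,0),\quad(\delta/2,\delta/2),\quad(\delta,\eta\delta),\quad(2\delta,0),\quad(1,0).
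$$
Then $0\le a(x)\le x$ and $1+a'\ge2\eta$. Put $H(x,y)=C(x,y)+\dot C_1(x,y)\,a(x)$. This function vanishes on the axes and has the continuous margins $x+a(x)$ and $y$. It is the integral of its mixed derivative, which is
$$
(1+a'(x))\,c(x,y)+\tfrac12\varphi''(x)a(x)(1-2y)\ \ge\ \eta-(2\delta)^{1-2\beta}\ >\ 0 .
$$
So $H$ is a distribution function.

It has the form (1) with $h=0$, $g_2=0$ and $g_1=a/s$, where $s=\eta\delta^{1-\alpha}=o(t^{1/2+2\gamma})$. The required bounds hold: $0\le g_1\le\delta^\alpha/(2\eta)\to0$ everywhere, and $g_1\le\delta^\alpha\le w^\alpha$ on $[\delta,1-\delta]$.

At $u=(\delta,\frac12)$ the quantile vector is $v=(\delta/2,\frac12)$. Therefore
$$
E(u)=\tfrac18\Big[\varphi(\delta/2)+\tfrac\delta2\varphi'(\delta/2)-\varphi(\delta)\Big]
=\tfrac18\big(1-(1+p)2^{-p}\big)\,t .
$$
The coefficient of $t$ is positive, because $2^p>1+p$ for $p>1$. So $E(u)$ is not $o(t)$. ∎
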